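\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Unit circle beta integrals without residue calculus]
{Unit circle beta integrals\\ without residue calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the multiple elliptic beta integral of
van Diejen and Spiridonov with a base on the unit circle, and we deduce
its two hyperbolic degenerations by dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

Gustafson extended the Selberg integral to the level of the Askey-Wilson
and Nassrallah-Rahman integrals \cite{gus:generalization,gus:some}.
After Spiridonov's discovery of a beta integral \cite{spi:elliptic} for
the elliptic gamma function \cite{rui:first}, van Diejen and Spiridonov
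conjectured an elliptic Selberg integral \cite{die-spi:elliptic} and
reduced it to a multiparameter integral, called of type I
\cite{die-spi:selberg}. Rains proved both formulas, and he gave a second
proof of the former by means of difference operators \cite{rai:trans}.
Later Spiridonov found a short proof of the type I integral
\cite{spi:short}, and Ito and Noumi evaluated the elliptic Selberg
integral by Aomoto's method \cite{ito-nou:evaluation}. These proofs
continue the integral in its parameters with the aid of deformed
contours, and they compute residues at the poles that pinch the contour.

Analogs that remain meaningful for $|q|=1$ were established in
\cite{die-spi:unit}. There the elliptic formula is obtained from Rains'
theorem by a modular transformation. Its two hyperbolic degenerations
are proved separately, by difference equations, contour deformations and
an $N$-fold iterated residue calculus. Rains subsequently derived
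hyperbolic integrals as limits of elliptic ones, using uniform
asymptotics of multiple gamma functions and a tail-exchange argument
\cite{rai:limits}.

In this paper we prove all the integration formulas of
\cite{die-spi:unit} (Theorems 2--5 there) in their full parameter domains.
We assume only standard properties of the theta function and the double
sine function. No beta integral is taken as known, not even in one
variable, and no contour is moved across a pole. Two observations
shorten the argument. First, if the integration variables are ordered,
then the normalization constant follows from rescaling the smallest one
and from $\int_0^\infty y^2(1+y^2)^{-2}dy=\pi/4$. This removes both the
residue calculus and the continuation beyond the domain where the
straight contour is valid. Second, on the whole domain of integration the
modified elliptic integrand is a uniformly bounded multiple of the
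hyperbolic one. The limits that were left formal in \cite{die-spi:unit}
are therefore instances of dominated convergence, and the hyperbolic
formulas need no proof of their own beyond this bound.

The difference equation that we use, and the theta function identity
behind it, are due to Rains \cite[Section 6]{rai:trans}; their
trigonometric versions appear in \cite[Section 6]{die-spi:unit}. We
include the proofs. The use of Liouville's theorem in the parameters, and
of the limit $g_0+g_1\to0$ to lower the number of variables, follows
\cite{ito-nou:evaluation} (see also \cite[Section 3]{rai:trans}), where
that limit is computed by residues. Delta function limits of elliptic
gamma kernels are familiar from inversion formulas such as those of
\cite{spi-war:inversions}.

\section{Preliminaries:\\ the Jacobi theta function and the double
sine function}

We work with three quasiperiods such that
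\begin{equation}\label{position}
\re\omega_1>0,\qquad \re\omega_2>0,\qquad \omega_3\in i\mathbb{R}_{>0}.
\end{equation}
The functions below are unchanged when the argument and the quasiperiods
are multiplied by a common complex number, which defines them in all
rotated positions as well. We put
\begin{gather*}
\Omega=\omega_1+\omega_2,\qquad W=\omega_1+\omega_2+\omega_3,\\
q=e^{2\pi i\omega_1/\omega_2},\quad
\tilde q=e^{-2\pi i\omega_2/\omega_1},\quad
p=e^{2\pi i\omega_3/\omega_2},\quad
r=e^{2\pi i\omega_3/\omega_1},
\end{gather*}
so that $|p|,|r|<1$, and we write $(a;p)_\infty=\prod_{k\geq0}(1-ap^k)$.
Several arguments, or double signs, indicate a product: for instance
$S(a,b)=S(a)S(b)$ and $S(c\pm u)=S(c+u)S(c-u)$. The letter $C$ denotes
a positive constant that may change from line to line.

The theta function
$$
\vartheta(u)=(e^{2\pi iu/\omega_2};p)_\infty
(pe^{-2\pi iu/\omega_2};p)_\infty
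$$
is entire, has simple zeros precisely on the lattice
$\Lambda=\mathbb{Z}\omega_2+\mathbb{Z}\omega_3$, and satisfies
\begin{equation}\label{theta}
\vartheta(u+\omega_2)=\vartheta(\omega_3-u)=\vartheta(u),\qquad
\vartheta(u+\omega_3)=-e^{-2\pi iu/\omega_2}\vartheta(u).
\end{equation}

The double sine function is given for $0<\re u<\re\Omega$ by
\begin{equation}\label{S}
S(u)=\exp\int_{\mathbb{R}+i\delta}
\frac{e^{uw}}{(e^{\omega_1w}-1)(e^{\omega_2w}-1)}\frac{dw}{w},
\qquad 0<\delta<2\pi\min_{k=1,2}\re\frac{1}{\omega_k}.
\end{equation}
We recall its basic properties from \cite{kls:unitary} and
\cite[Section 4]{nar:modular}; in the notation of the latter,
$S=e^{-\pi iB_{2,2}/2}S_2$. The function $S$ extends meromorphically to
all $u$, depends analytically and symmetrically on $\omega_1,\omega_2$,
and obeys
\begin{equation}\label{S-eq}
S(u)=(1-e^{2\pi iu/\omega_2})S(u+\omega_1),\qquad
S(u)S(\Omega-u)=e^{-\pi iB_{2,2}(u)},
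\end{equation}
where
$$
B_{2,2}(u)=\frac{(u-\Omega/2)^2}{\omega_1\omega_2}
-\frac{\omega_1^2+\omega_2^2}{12\omega_1\omega_2}.
$$
Its zeros are the points $-m\omega_1-n\omega_2$ and its poles are the
points $\Omega+m\omega_1+n\omega_2$, with integers $m,n\geq0$. The zero
at the origin is simple. For $|q|<1$ one has
\begin{equation}\label{S-prod}
S(u)=\frac{(e^{2\pi iu/\omega_2};q)_\infty}
{(e^{2\pi iu/\omega_1}\tilde q;\tilde q)_\infty}.
\end{equation}

In \eqref{S} we have $|e^{uw}|=e^{\re u\re w-\delta\im u}$. Together with
the first equation in \eqref{S-eq}, this shows that
\begin{equation}\label{S-up}
S(u)=1+O(e^{-\delta\im u}),\qquad \im u\to+\infty,
\end{equation}
uniformly for bounded $\re u$ and locally uniformly in
$\omega_1,\omega_2$. The second equation in \eqref{S-eq} then gives,
locally uniformly in $c\in\mathbb{C}$,
\begin{equation}\label{S-down}
|S(c-ix)|\asymp e^{\ell(ix^2+(\Omega-2c)x)},\qquad x\to+\infty,
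\qquad \ell(z)\equiv\pi\re\frac{z}{\omega_1\omega_2}.
\end{equation}
Here $\asymp$ means that the ratio of the two sides is bounded above and
below by positive constants. Note that
$\ell(\Omega)=\pi\re(\omega_1^{-1}+\omega_2^{-1})>0$.

\section{The modified elliptic gamma function}

We write the modified elliptic gamma function of \cite{spi:integrals} as
\begin{equation}\label{G}
G(u)=\prod_{k=0}^\infty\frac{S(W-u+k\omega_3)}{S(u+k\omega_3)}.
\end{equation}
For $|q|<1$, substitution of \eqref{S-prod} gives the double product by
which $G$ is defined in \cite{spi:integrals,die-spi:unit}. By
\eqref{S-up}, the product \eqref{G} converges locally uniformly for all
quasiperiods in \eqref{position}. It is thus also the analytic
continuation to $|q|=1$ considered in those papers. Expansions of elliptic
gamma functions in double sine functions go back to Narukawa
\cite{nar:modular}.

The function $G$ is symmetric in $\omega_1,\omega_2$. From \eqref{G} and
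\eqref{S-eq} we read off that
\begin{subequations}
\begin{gather}
G(u)G(W-u)=1,\label{G-refl}\\
G(u+\omega_1)=\vartheta(u)G(u),\label{G-1}\\
G(u+\omega_3)=e^{-\pi iB_{2,2}(u)}G(u).\label{G-3}
\end{gather}
\end{subequations}
Since $B_{2,2}(c+u)-B_{2,2}(c-u-\omega_3)
=(2c-W)(2u+\omega_3)/(\omega_1\omega_2)$, the last equation implies that
\begin{equation}\label{gauss}
G(c\pm u)\exp\Bigl(\frac{\pi i(2c-W)u^2}{\omega_1\omega_2\omega_3}\Bigr)
\quad\text{has period $\omega_3$ in $u$.}
\end{equation}
The location of the zeros and poles of $S$ shows that
\begin{equation}\label{regular}
G(u)\text{ is holomorphic for }\re u>0,\qquad
1/G(u)\text{ is holomorphic for }\re u<\re\Omega .
\end{equation}
On the imaginary axis the only poles of $G$ are simple ones at
$\mathbb{Z}\omega_3$. We set
\begin{equation}\label{kappa}
\mu=\lim_{u\to0}uG(u),\qquad \kappa=\frac{4\pi i\mu}{\omega_2},\qquad
\kappa_0=\frac{4\pi i}{\omega_2S'(0)}.
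\end{equation}
These constants are nonzero and analytic in the quasiperiods.
Equations \eqref{G}, \eqref{S-eq} and \eqref{S-prod} give
$$
\kappa=\frac{\kappa_0}{(p;p)_\infty(r;r)_\infty},\qquad
\kappa_0=-2\frac{(\tilde q;\tilde q)_\infty}{(q;q)_\infty}
\quad\text{for }|q|<1.
$$
Hence they are the constants of \cite{die-spi:unit}, continued
analytically to the unit circle.

\section{Multiple integrals}

The first theorem is the unit circle version of the elliptic Selberg
integral \cite[Theorem 3]{die-spi:unit}. For $N=1$ it is the modified
elliptic beta integral \cite[Theorem 2]{die-spi:unit}. Throughout we write
$$
\mathcal{C}=(2N-2)g+g_0+g_1+g_2+g_3,\qquad \mathcal{B}=\mathcal{C}+g_4 .
$$

\begin{theorem}\label{ell:thm}
Suppose that $\im(\omega_3/\omega_1),\im(\omega_3/\omega_2)>0$, and that
the parameters $g,g_0,\ldots,g_4$ satisfy
$$
\im(g/\omega_3)<0,\qquad \im(g_n/\omega_3)<0,\qquad
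\im((\mathcal{B}-\omega_1-\omega_2)/\omega_3)>0 .
$$
Then, with straight segments as contours,
\begin{multline}\label{ell}
\int_{[-\frac{\omega_3}{2},\frac{\omega_3}{2}]^N}
\prod_{1\leq j<k\leq N}\frac{G(g\pm u_j\pm u_k)}{G(\pm u_j\pm u_k)}
\prod_{j=1}^N\frac{\prod_{n=0}^4G(g_n\pm u_j)}
{G(\pm2u_j,\mathcal{B}\pm u_j)}\frac{du_j}{\omega_2}\\
=\kappa^NN!\prod_{j=1}^N\frac{G(jg)}{G(g)}
\frac{\prod_{0\leq m<n\leq4}G((j-1)g+g_m+g_n)}
{\prod_{n=0}^4G((1-j)g+\mathcal{B}-g_n)}.
\end{multline}
\end{theorem}

The second theorem \cite[Theorem 4]{die-spi:unit} is the hyperbolic
counterpart of the Nassrallah-Rahman type integral of \cite{gus:some}.
Its one-variable case is due to Stokman \cite{sto:hyperbolic}. The contour
is the line $\mathbb{L}=i\omega_2\mathbb{R}$, oriented by the real
parameter.

\begin{theorem}\label{nr:thm}
Suppose that $\re(\omega_1/\omega_2)>0$, and that $g,g_0,\ldots,g_4$
satisfy
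$$
\re(g/\omega_1),\ \re(g/\omega_2),\ \re(g_n/\omega_2)>0,\qquad
\re((\mathcal{B}-\omega_1)/\omega_2)<1 .
$$
Then
\begin{multline}\label{nr}
\int_{\mathbb{L}^N}
\prod_{1\leq j<k\leq N}\frac{S(\pm u_j\pm u_k)}{S(g\pm u_j\pm u_k)}
\prod_{j=1}^N\frac{S(\pm2u_j,\mathcal{B}\pm u_j)}
{\prod_{n=0}^4S(g_n\pm u_j)}\frac{du_j}{\omega_2}\\
=\kappa_0^NN!\prod_{j=1}^N\frac{S(g)}{S(jg)}
\frac{\prod_{n=0}^4S((1-j)g+\mathcal{B}-g_n)}
{\prod_{0\leq m<n\leq4}S((j-1)g+g_m+g_n)}.
\end{multline}
\end{theorem}

The third theorem \cite[Theorem 5]{die-spi:unit} corresponds in the same
way to the Askey-Wilson type integral of \cite{gus:generalization}.
For $N=1$ see \cite{rui:int,sto:hyperbolic}.

\begin{theorem}\label{aw:thm}
Suppose that $\re(\omega_1/\omega_2)>0$, and that $g,g_0,\ldots,g_3$
satisfy
$$
\re(g/\omega_1),\ \re(g/\omega_2),\ \re(g_n/\omega_2)>0,\qquad
\re((\mathcal{C}-\omega_2)/\omega_1)<1 .
$$
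Then
\begin{multline}\label{aw}
\int_{\mathbb{L}^N}
\prod_{1\leq j<k\leq N}\frac{S(\pm u_j\pm u_k)}{S(g\pm u_j\pm u_k)}
\prod_{j=1}^N\frac{S(\pm2u_j)}
{\prod_{n=0}^3S(g_n\pm u_j)}\frac{du_j}{\omega_2}\\
=\kappa_0^NN!\prod_{j=1}^N\frac{S(g)}{S(jg)}
\frac{S((1-j)g+\mathcal{C})}
{\prod_{0\leq m<n\leq3}S((j-1)g+g_m+g_n)}.
\end{multline}
\end{theorem}

\begin{remark}
In \cite{die-spi:unit} it is also assumed that
$\im(\omega_1/\omega_2)\geq0$. With the constants defined by
\eqref{kappa}, this restriction is not needed. Removable singularities
on the right-hand sides are understood by continuity.
\end{remark}

\section{Proof of Theorem \ref{ell:thm}}\label{sec5}

We rescale so that $\omega_3=i$, and we introduce $g_5=W-\mathcal{B}$ and
$\mathbf{g}=(g_0,\ldots,g_5)$. The hypotheses then describe the convex
domain
\begin{equation}\label{domain}
\re\omega_1,\ \re\omega_2,\ \re g,\ \re g_n>0,\qquad
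(2N-2)g+\sum_{n=0}^5g_n=W .
\end{equation}
By \eqref{G-refl}, the integrand equals
$$
\Delta_N(\mathbf{u};\mathbf{g})=
\prod_{j<k}\frac{G(g\pm u_j\pm u_k)}{G(\pm u_j\pm u_k)}
\prod_{j=1}^N\frac{\prod_{n=0}^5G(g_n\pm u_j)}{G(\pm2u_j)} .
$$
It is symmetric in the $u_j$ and even in each of them. It also has period
$\omega_3$ in each $u_j$, because the Gaussian factors in \eqref{gauss}
cancel: the total coefficient of $u_j^2$ is proportional to
$4(N-1)g+\sum_{n=0}^5(2g_n-W)+4W=0$. Formula \eqref{ell} says that
$I_N=J_N$, where
\begin{align*}
I_N(\mathbf{g})&=\frac{1}{2^NN!}\int_{[-\frac12,\frac12]^N}
\Delta_N(i\mathbf{x};\mathbf{g})\,d\mathbf{x}
=\int_{0<x_1<\cdots<x_N<\frac12}
\Delta_N(i\mathbf{x};\mathbf{g})\,d\mathbf{x},\\
J_N(\mathbf{g})&=(2\pi\mu)^N\prod_{j=2}^N\frac{G(jg)}{G(g)}
\prod_{j=0}^{N-1}\prod_{0\leq m<n\leq5}G(jg+g_m+g_n),
\end{align*}
and $I_0=J_0=1$. Every argument of $G$ in $J_N$ has real part strictly
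between $0$ and $\re\Omega$. By \eqref{regular}, the ratio $F_N=I_N/J_N$
is therefore holomorphic on all of \eqref{domain}. So it is enough to
prove $F_N=1$ on the nonempty open subset where
\begin{equation}\label{small}
\omega_1/\omega_2\notin\mathbb{R},\qquad
\re(\Omega-(2N-2)g)>\tfrac32\max(\re\omega_1,\re\omega_2).
\end{equation}
We fix such $\omega_1,\omega_2,g$ and note that \eqref{small} persists
when $N$ is decreased. Let $D_N$ be the convex set of all $\mathbf{g}$
allowed by \eqref{domain}.

\subsection{A theta function identity}
For $\mathbf{a}=(a_1,a_2,a_3)$ we put $a_0=\omega_3-(N-1)g-a_1-a_2-a_3$
and
$$
T_{\mathbf{a}}(\mathbf{u})=
\prod_{j<k}\frac{\vartheta(g+u_j+u_k)}{\vartheta(u_j+u_k)}
\prod_{j=1}^N\frac{\prod_{n=0}^3\vartheta(a_n+u_j)}{\vartheta(2u_j)} .
$$
Rains' identity states that
\begin{equation}\label{sum}
\sum_{\nu\in\{\pm1\}^N}T_{\mathbf{a}}(\nu_1u_1,\ldots,\nu_Nu_N)
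=\rho(\mathbf{a})\equiv
\prod_{j=0}^{N-1}\prod_{1\leq m<n\leq3}\vartheta(jg+a_m+a_n).
\end{equation}
To prove it, observe that $T_{\mathbf{a}}$ is $\Lambda$-periodic in each
$u_j$, by \eqref{theta} and the choice of $a_0$. The sum is thus invariant
under these translations, under permutations, and under sign changes.
It has at most simple poles, along the hyperplanes $2u_j\in\Lambda$ and
$u_j\pm u_k\in\Lambda$. Each of these is the mirror of a reflection that
preserves the sum, and an invariant function cannot have a pole of order
one along a mirror. The sum is therefore holomorphic and, by Liouville's
theorem, independent of $\mathbf{u}$.

We evaluate it at $u_j=a_1+(j-1)g$, for generic $a_1$ and $g$. A term with
$\nu_1=-1$ contains the factor $\vartheta(a_1-u_1)=0$. A term with
$\nu_j=1$ and $\nu_{j+1}=-1$ contains $\vartheta(g+u_j-u_{j+1})=0$. Only
$\nu=(1,\ldots,1)$ remains. Since
$\vartheta(a_0+u_j)=\vartheta((N-j)g+a_2+a_3)$, this term equals
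$$
\rho(\mathbf{a})\prod_{k=0}^{N-1}\left(
\frac{\vartheta(2a_1+kg)}{\vartheta(2a_1+2kg)}
\prod_{j=0}^{k-1}
\frac{\vartheta(2a_1+(j+k+1)g)}{\vartheta(2a_1+(j+k)g)}\right),
$$
and each bracket telescopes to $1$. This proves \eqref{sum}.

\subsection{The difference equation}
Let $\mathbf{a},\mathbf{b}$ be triples whose entries have positive real
parts, and suppose that $(\mathbf{a},\mathbf{b}+\frac{\omega_1}{2})\in D_N$.
(A scalar added to a vector is added to each entry.) By \eqref{G-1}, the
function $K_{\mathbf{a},\mathbf{b}}(\mathbf{u})=T_{\mathbf{a}}(\mathbf{u})
\Delta_N(\mathbf{u};\mathbf{a},\mathbf{b}+\frac{\omega_1}{2})$ equals
\begin{multline*}
\prod_{j<k}\frac{G(g+\omega_1+u_j+u_k,\,g-u_j-u_k,\,g\pm(u_j-u_k))}
{G(\omega_1+u_j+u_k,\,-u_j-u_k,\,\pm(u_j-u_k))}\\
\times\prod_{j=1}^N\frac{\vartheta(a_0+u_j)\prod_{n=1}^3
G(a_n+\omega_1+u_j,\,a_n-u_j,\,b_n+\frac{\omega_1}{2}\pm u_j)}
{G(\omega_1+2u_j,\,-2u_j)} .
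\end{multline*}
The balancing condition in \eqref{domain} gives
$a_0+b_0=\omega_3-\omega_2+\frac{\omega_1}{2}$, whence
$\vartheta(a_0-u-\frac{\omega_1}{2})=\vartheta(b_0+u)$. Inspection of the
remaining factors now shows that
\begin{equation}\label{swap}
K_{\mathbf{a},\mathbf{b}}(-\mathbf{u}-\tfrac{\omega_1}{2})
=K_{\mathbf{b},\mathbf{a}}(\mathbf{u}).
\end{equation}

Consider the integral
$\int_{[-\frac12,\frac12]^N}K_{\mathbf{a},\mathbf{b}}(i\mathbf{x}+z)\,
d\mathbf{x}$ for $-\frac12\re\omega_1\leq\re z\leq0$. The arguments of $G$
in the numerator have positive real parts, and those in the denominator
have real parts at most $\re\omega_1$. So the integral is holomorphic in
$z$ by \eqref{regular}. By periodicity it does not depend on $\im z$, and
hence it is constant. We compare $z=0$ with $z=-\omega_1/2$ using
\eqref{swap}, and we average both integrands over the sign changes using
\eqref{sum}. The result is
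$$
\rho(\mathbf{a})I_N(\mathbf{a},\mathbf{b}+\tfrac{\omega_1}{2})
=\rho(\mathbf{b})I_N(\mathbf{a}+\tfrac{\omega_1}{2},\mathbf{b}).
$$
The same relation holds for $J_N$. Indeed, up to a constant,
$\rho(\mathbf{a})J_N(\mathbf{a},\mathbf{b}+\frac{\omega_1}{2})$ is
$$
\prod_{j=0}^{N-1}\Bigl(\prod_{m<n}
G(jg+a_m+a_n+\omega_1,\,jg+b_m+b_n+\omega_1)
\prod_{m,n}G(jg+a_m+b_n+\tfrac{\omega_1}{2})\Bigr),
$$
which is nonzero and symmetric under
$\mathbf{a}\leftrightarrow\mathbf{b}$. As $F_N$ is symmetric in
$\omega_1,\omega_2$, we conclude with $\mathbf{v}=(1,1,1,-1,-1,-1)$ that
\begin{equation}\label{period}
F_N(\mathbf{g}+\tfrac{\omega_k}{2}\mathbf{v})=F_N(\mathbf{g}),
\qquad k=1,2,
\end{equation}
whenever both points lie in $D_N$.

\subsection{Independence of the parameters}
Let $\mathbf{g}\in D_N$ be close to the point whose six entries are equal.
By \eqref{small}, all $\re g_n$ exceed some number
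$h>\frac14\max(\re\omega_1,\re\omega_2)$. The function
$f(z)=F_N(\mathbf{g}+z\mathbf{v})$ is then holomorphic in the strip
$|\re z|<h$, whose width exceeds both $\re\omega_1/2$ and $\re\omega_2/2$.
By \eqref{period} with $k=1$, it extends to an entire function of period
$\omega_1/2$. The relation with $k=2$ holds on an open set, and hence
everywhere. Being entire and doubly periodic, $f$ is constant.

The same applies to every permutation of $\mathbf{v}$, and these vectors
span the hyperplane of vectors with sum zero. Thus the gradient of $F_N$
vanishes on an open subset of $D_N$, and $F_N$ is constant on $D_N$.

\subsection{The value of the constant}
Choose $g_2,\ldots,g_5$ with positive real parts and
$(2N-2)g+g_2+\cdots+g_5=W$. For small $\epsilon>0$ we have
$$
\mathbf{g}_\epsilon=(\epsilon,\epsilon,g_2,g_3,g_4,g_5-2\epsilon)\in D_N,
\qquad \mathbf{g}'=(g,g,g_2,g_3,g_4,g_5)\in D_{N-1}.
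$$
We compute the limit of $\epsilon I_N(\mathbf{g}_\epsilon)$ from the
integral over $0<x_1<\cdots<x_N<\frac12$.

Since $G$ has a simple pole at the origin and no other pole on
$[-\frac i2,\frac i2]$, we have
$|G(\epsilon\pm ix_j)|\leq C/(\epsilon^2+x_j^2)$. Likewise
$|1/G(\pm ix)|\leq Cx^2$ for $|x|\leq1$. Hence, uniformly in $\epsilon$,
$$
\left|\frac{G(\epsilon\pm ix_j)^2}{G(\pm2ix_j)}\right|
\leq\frac{C}{\epsilon^2+x_j^2},\qquad
\left|\frac{1}{G(\pm i(x_k-x_1))}\right|\leq Cx_k^2\quad(k\geq2).
$$
The second bound cancels the first one for every variable except $x_1$,
and all other factors of the integrand are bounded. Therefore
$$
|\Delta_N(i\mathbf{x};\mathbf{g}_\epsilon)|\leq\frac{C}{\epsilon^2+x_1^2}.
$$

Now substitute $x_1=\epsilon y$. Then $\epsilon I_N(\mathbf{g}_\epsilon)$
is the integral of $\epsilon^2\Delta_N$ with respect to
$dy\,dx_2\cdots dx_N$, and this integrand is dominated by $C/(1+y^2)$.
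As $\epsilon\to0$, we have
$$
\epsilon^2\frac{G(\epsilon\pm i\epsilon y)^2}{G(\pm2i\epsilon y)}
\to\frac{4\mu^2y^2}{(1+y^2)^2},\qquad
G(\epsilon\pm ix_k)^2\frac{G(g\pm ix_k\pm i\epsilon y)}
{G(\pm ix_k\pm i\epsilon y)}\to G(g\pm ix_k)^2
$$
for $k\geq2$. In the variables $x_2,\ldots,x_N$ the two parameters
$\epsilon$ are thus replaced by $g$. Dominated convergence and
$\int_0^\infty4y^2(1+y^2)^{-2}dy=\pi$ give
\begin{equation}\label{limI}
\lim_{\epsilon\to0}\epsilon I_N(\mathbf{g}_\epsilon)
=\pi\mu^2\,I_{N-1}(\mathbf{g}')\prod_{n=2}^5G(g_n)^2 .
\end{equation}

On the other hand, $\epsilon G(2\epsilon)\to\mu/2$, and so
$$
\lim_{\epsilon\to0}
\frac{\epsilon J_N(\mathbf{g}_\epsilon)}{J_{N-1}(\mathbf{g}')}
=2\pi\mu\frac{G(Ng)}{G(g)}\cdot\frac{\mu}{2}\frac{G(g)}{G(Ng)}
\cdot\prod_{n=2}^5G(g_n)^2\prod_{2\leq m<n\leq5}G((N-1)g+g_m+g_n).
$$
Here the second group of factors comes from the pair $(m,n)=(0,1)$ in
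$J_N$, and the third from the pairs with $m\leq1<n$. The six arguments in
the last product form three pairs with sum $W$, so that product equals $1$
by \eqref{G-refl}. Comparison with \eqref{limI} shows that the constants
$F_N$ and $F_{N-1}$ are equal. Since $F_0=1$, Theorem \ref{ell:thm}
follows. \qed

\section{Proof of Theorems \ref{nr:thm} and \ref{aw:thm}}

We now rescale so that $\omega_2=1$, and we put $u_j=ix_j$. Both theorems
assume that $\re\omega_1,\re g,\re g_n,\ell(g)>0$. The remaining hypothesis
is $\re\mathcal{B}<\re\Omega$ in Theorem \ref{nr:thm}, and
$\ell(\Omega-\mathcal{C})>0$ in Theorem \ref{aw:thm}. Denote the integrands
of \eqref{nr} and \eqref{aw} by $\Delta_{\rm NR}$ and $\Delta_{\rm AW}$, so
that
\begin{equation}\label{nr-aw}
\Delta_{\rm NR}=\Delta_{\rm AW}\prod_{j=1}^N
\frac{S(\mathcal{C}+g_4\pm ix_j)}{S(g_4\pm ix_j)} .
\end{equation}

\subsection{Convergence}
No factor has a pole on the contour. Hence \eqref{S-up} and
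\eqref{S-down} give, for all real $x$,
\begin{gather*}
\left|\frac{S(\pm ix)}{S(g\pm ix)}\right|\leq Ce^{2\ell(g)|x|},\qquad
\left|\frac{S(\pm2ix)}{\prod_{n=0}^3S(g_n\pm ix)}\right|
\leq Ce^{-2\ell(\Omega-g_0-g_1-g_2-g_3)|x|},\\
\left|\frac{S(\mathcal{C}+g_4\pm ix)}{S(g_4\pm ix)}\right|
\leq Ce^{-2\ell(\mathcal{C})|x|} .
\end{gather*}
Using $\ell(g)>0$ and $|x_j\pm x_k|\leq|x_j|+|x_k|$, we obtain
\begin{equation}\label{decay}
|\Delta_{\rm AW}|\leq Ce^{-2\ell(\Omega-\mathcal{C})\sum_j|x_j|},\qquad
|\Delta_{\rm NR}|\leq Ce^{-2\ell(\Omega)\sum_j|x_j|},
\end{equation}
locally uniformly in $g$ and the $g_n$. Both integrals thus converge
absolutely and are holomorphic in these parameters on the stated domains.

\subsection{The Nassrallah-Rahman type integral}
Under the hypotheses of Theorem \ref{nr:thm}, formula \eqref{ell} holds
with $\omega_3=it$ for every $t\geq1$. By \eqref{G},
$$
G(u)=\frac{E_t(u)}{S(u)},\qquad
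E_t(u)=\prod_{k=1}^\infty\frac{S(\Omega-u+ikt)}{S(u+ikt)},
$$
and \eqref{S-up} shows that $E_t(u)\to1$ as $t\to\infty$, for each fixed
$u$. The right-hand side of \eqref{ell} therefore tends to that of
\eqref{nr}, and the integrand tends pointwise to $\Delta_{\rm NR}$.

On the domain of integration we have $|x_j|\leq t/2$. So each argument of
$G$ in the integrand has the form $c+ix$ with $|x|\leq t$, where $c$ is one
of $g$, $g_n$, $\mathcal{B}$, $0$. The factors of $E_t(c+ix)$ are the values
of $S$ at $\Omega-c+i(kt-x)$ and $c+i(kt+x)$, and
$$
kt\pm x\geq(k-1)t\geq k-1\geq0 .
$$
If $c\neq0$, then $0<\re c<\re\Omega$ (the value $c=g$ occurs only for
$N\geq2$). In this case $S$ has neither zeros nor poles on the two vertical
lines in question, and \eqref{S-up} gives
$$
|S(c+iy)|^{\pm1},\ |S(\Omega-c+iy)|^{\pm1}\leq1+Ce^{-\delta y},
\qquad y\geq0 .
$$
It follows that
$|E_t(c+ix)|^{\pm1}\leq\prod_{k\geq0}(1+Ce^{-\delta k})^2$, independently
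of $t$ and $x$. The value $c=0$ occurs only in denominators. There we need
the bound only for $1/E_t(ix)$, that is, for $S(iy)$ and $1/S(\Omega+iy)$.
It holds because these two functions have no poles for real $y$.

The integrand of \eqref{ell} is thus at most $C|\Delta_{\rm NR}|$ in
modulus on its whole domain of integration, with $C$ independent of $t$.
By \eqref{decay}, dominated convergence yields \eqref{nr}. \qed

\subsection{The Askey-Wilson type integral}
The parameter domain of Theorem \ref{aw:thm} is convex. On it the left-hand
side of \eqref{aw} is holomorphic and the right-hand side is meromorphic.
We may therefore assume in addition that $\re\mathcal{C}<\re\Omega$ and
$\ell(\mathcal{C})>0$. These conditions define an open subset, which
contains all sufficiently small positive values of $g$ and the $g_n$.

Fix $0<\eta<\re(\Omega-\mathcal{C})$ and apply Theorem \ref{nr:thm} with
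$g_4=\eta+iy$. Relation \eqref{nr-aw} becomes
$$
\Delta_{\rm NR}=\Delta_{\rm AW}\prod_{j=1}^NH(y+x_j)H(y-x_j),\qquad
H(s)=\frac{S(\mathcal{C}+\eta+is)}{S(\eta+is)} .
$$
The function $H$ is continuous on $\mathbb{R}$. By \eqref{S-up} it tends
to $1$ as $s\to+\infty$, and by \eqref{S-down} it is
$O(e^{-2\ell(\mathcal{C})|s|})$ as $s\to-\infty$. So $H$ is bounded. By
\eqref{decay} and dominated convergence, the left-hand side of \eqref{nr}
tends to that of \eqref{aw} as $y\to+\infty$. On the right-hand side,
$S((1-j)g+\mathcal{B}-g_4)=S((1-j)g+\mathcal{C})$ does not depend on $y$,
while every factor that does depend on $y$ tends to $1$ by \eqref{S-up}.
This gives \eqref{aw}. \qed

\begin{remark}
The estimates of \cite{rai:limits} also start from Narukawa's product
expansion, but they are made for the standard elliptic gamma function,
whose hyperbolic limit involves diverging exponential prefactors. For $G$
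there is no prefactor: the first denominator in \eqref{G} is already the
limit. This is why a single bound suffices above.
\end{remark}

\end{document}
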